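# Spectral bounds for the torsion function of simply and doubly connected planar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a planar domain with torsion function $v_\Omega$, torsional rigidity $T(\Omega)$, and bottom of the Dirichlet spectrum $\lambda(\Omega)$. It is shown that if $\Omega$ has finite measure and at most one hole, then $T(\Omega)\lambda(\Omega)\le\frac{\pi^2}{12}|\Omega|$. This is the sharp form of Pólya's inequality for simply connected sets, and it fails if two holes are allowed. Sharp bounds for the distribution functions of $v_\Omega$ and of the first eigenfunction are obtained under the same hypotheses. By contrast, Payne's inequality $\|v_\Omega\|_\infty\lambda(\Omega)\ge\pi^2/8$ for convex sets is shown to be false for simply connected sets, for which the lower bound $8/7$ is proved.

*AMS subject classifications.* 35P15; 35J25; 49Q10.

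## 1 Introduction

Let $\Omega\subset\mathbb R^2$ be a domain, that is a non-empty, open, connected set, and put
$$\lambda(\Omega)=\inf_{\varphi\in H_0^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\varphi|^2}{\int_\Omega\varphi^2}.$$
If $\lambda(\Omega)>0$, then $-\Delta v=1$ has a minimal positive solution $v_\Omega$, the torsion function, and this solution is bounded [5]. If $\Omega$ has finite measure $|\Omega|$, then its torsional rigidity is
$$T(\Omega)=\int_\Omega v_\Omega=\max_{f\in H_0^1(\Omega)}\int_\Omega\big(2f-|\nabla f|^2\big).\tag{1}$$
These quantities satisfy
$$\|v_\Omega\|_\infty\lambda(\Omega)\ge1,\qquad T(\Omega)\lambda(\Omega)\le|\Omega|,\tag{2}$$
see [5] and [16] respectively. The second inequality is due to Pólya. Van den Berg [3] proved that the first is sharp, and van den Berg, Ferone, Nitsch and Trombetti [6] did so for the second. In both cases the nearly extremal sets have a large number of small holes.

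For convex sets the sharp inequalities are
$$\|v_\Omega\|_\infty\lambda(\Omega)\ge\frac{\pi^2}8,\qquad T(\Omega)\lambda(\Omega)\le\frac{\pi^2}{12}|\Omega|.\tag{3}$$
The first is due to Payne [13]. The second was conjectured in [6], verified for triangles and rectangles in [2], and recently proved by Deng [8].

This raises the question whether the improvement from (2) to (3) is due to convexity, or only to the absence of holes. Van den Berg and Bucur [4] showed that for simply connected planar sets the constants in (2) can be replaced by $1+\eta_1$ and $1-\eta_2$ respectively, for some $\eta_1,\eta_2>0$. Below we show that the answer is different for the two inequalities.

We say that a domain has $n$ holes if its complement in the Riemann sphere has $n+1$ components. If $|\Omega|<\infty$, then $u_\Omega$ denotes a positive first Dirichlet eigenfunction.

**Theorem 1.** *If $\Omega$ is a planar domain with finite measure and at most one hole, then*
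$$T(\Omega)\lambda(\Omega)\le\frac{\pi^2}{12}|\Omega|.\tag{4}$$
*Furthermore, for $0<t<1$,*
$$\big|\{v_\Omega>t\|v_\Omega\|_\infty\}\big|\le(1-t)^{1/2}|\Omega|,\tag{5}$$
$$\big|\{u_\Omega>t\|u_\Omega\|_\infty\}\big|\le\frac2\pi(\arccos t)\,|\Omega|.\tag{6}$$

Thin annuli give equality in the limit in all three inequalities, and long rectangles do so in (4) and (5). So the best constant in the second result of [4] is $\eta_2=1-\pi^2/12$. Integration with respect to $t$ gives
$$T(\Omega)\le\frac23|\Omega|\,\|v_\Omega\|_\infty,\qquad\int_\Omega u_\Omega\le\frac2\pi|\Omega|\,\|u_\Omega\|_\infty.\tag{7}$$
For convex sets (7) is known, see [11], [17] and [14]. The proofs use pointwise gradient bounds which fail near a re-entrant corner.

The hypothesis on the number of holes in (4) cannot be weakened.

**Theorem 2.** *There exists a bounded planar domain $\Omega$ with two holes such that $T(\Omega)\lambda(\Omega)>\frac{\pi^2}{12}|\Omega|$.*

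Theorem 1 suggests that Payne's inequality should also extend to simply connected sets. It does not, although the loss is less than $8\%$.

**Theorem 3.** *(i) If $\Omega$ is a planar domain with at most one hole, and $\lambda(\Omega)>0$, then*
$$\|v_\Omega\|_\infty\lambda(\Omega)\ge\frac87.$$
*(ii) There exists a bounded, simply connected planar domain $\Omega$ such that*
$$\|v_\Omega\|_\infty\lambda(\Omega)<\frac{\pi^2}8.$$

Thus the best $\eta_1$ lies in $[\frac17,\frac{\pi^2}8-1)$. We do not determine its exact value. For simply connected sets with inradius $r$, Bañuelos and Carroll [1] proved that $\|v_\Omega\|_\infty\le1.614\,r^2$, and deduced that $\lambda(\Omega)\ge0.619\,r^{-2}$. With Theorem 3(i) their estimate gives $\lambda(\Omega)\ge0.708\,r^{-2}$.

Sections 2, 3 and 4 contain the proofs of Theorems 1, 2 and 3. Throughout, $k=\pi/2$. We conclude this section with three facts used there.

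We call a set $S$ *admissible* if it is open and bounded with smooth boundary, and each of its components is bounded by at most two closed curves. Let $P(S)$ be its perimeter, and let $d$ be the distance to $\partial S$. A theorem of Sz.-Nagy [18] (see also [10]) gives $|\{x\in S:d(x)<t\}|\le tP(S)$ for admissible $S$ and all $t>0$. Hence, for every non-increasing $q\ge0$,
$$\int_Sq(d)\le P(S)\int_0^\infty q(t)\,dt.\tag{8}$$

Next, if $F\in H^1(\Omega)$ has bounded Laplacian, $\psi$ is bounded and Lipschitz, and $F\psi\in H_0^1(\Omega)$, then integration by parts gives
$$\int_\Omega|\nabla(F\psi)|^2=\int_\Omega\big(F^2|\nabla\psi|^2-\psi^2F\Delta F\big).\tag{9}$$

Finally, both examples consist of two strips joined through a small window, as in the waveguides of [9]. We write $z=x+iy$, and for $0<\epsilon<1/16$ we put
$$\Sigma_\epsilon=\{x\in\mathbb R:|x|\ge\epsilon\},\qquad\zeta(z)=i(\epsilon^2-z^2)^{1/2},$$
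with the principal square root. On $\mathbb C\setminus\Sigma_\epsilon$ the function $\zeta$ is holomorphic, $\operatorname{Im}\zeta>0$, and $\zeta(\bar z)=-\overline{\zeta(z)}$. For $y>0$ we have $|\zeta-z|\le\epsilon$, and
$$\zeta=z-\frac{\epsilon^2}{2z}+O\Big(\frac{\epsilon^4}{|z|^3}\Big),\qquad\zeta'=1+O\Big(\frac{\epsilon^2}{|z|^2}\Big),\qquad|z|\ge2\epsilon.\tag{10}$$
The function $w_0=\operatorname{Im}\zeta-y$ is positive and harmonic for $y>0$, has finite Dirichlet integral there, and vanishes on $\Sigma_\epsilon$. On the window $(-\epsilon,\epsilon)$ it satisfies
$$\partial_yw_0=-1,\qquad\int_{-\epsilon}^\epsilon w_0(x,0)\,dx=\alpha:=\frac{\pi\epsilon^2}2.\tag{11}$$

## 2 Proof of Theorem 1

We apply Pólya's method of parallel sets [15] to every level set. The use of the torsional rigidity of level sets as a variable goes back to Kohler-Jobin [12]. The number of holes enters through the following lemma.

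**Lemma 4.** *Let $\Omega$ have at most one hole, and let $S$ be a smooth open set with compact closure in $\Omega$. Let $\hat S$ be the union of $S$ and those bounded components of $\mathbb R^2\setminus S$ which lie in $\Omega$. Then $\hat S$ is admissible, its closure lies in $\Omega$, and $\partial\hat S\subset\partial S$.*

*Proof.* Only the number of boundary curves needs attention. Suppose that a component of $\hat S$ has at least three. Its complement in the sphere then consists of at least three disjoint closed Jordan regions. At most two of these meet the complement of $\Omega$, so one of them is a compact subset of $\Omega$. This region contains a component of $\mathbb R^2\setminus S$ which was not added to $S$, contrary to the definition of $\hat S$. $\square$

**Lemma 5** (Pólya [15])**.** *If $S$ is admissible, then $3T(S)P(S)^2\ge|S|^3$.*

*Proof.* Let $a=|S|/P(S)$, and take $f=\frac12\big(a^2-(a-d)_+^2\big)$ in (1). Then $2f-|\nabla f|^2=a^2-2(a-d)_+^2$. By (8),
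$$T(S)\ge a^2|S|-\tfrac23a^3P(S)=\tfrac13a^2|S|.\qquad\square$$

*Proof of Theorem 1.* By Lemma 4, $\Omega$ is the union of an increasing sequence of admissible domains $\Omega_n$. We have $v_{\Omega_n}\uparrow v_\Omega$ and $\lambda(\Omega_n)\to\lambda(\Omega)$, and the $L^2$-normalised eigenfunctions converge in $L^2$. Moreover $u_{\Omega_n}\le e^{\lambda(\Omega_n)}e^{\Delta_\Omega}u_{\Omega_n}$, where $\Delta_\Omega$ is the Dirichlet Laplacian, and the right-hand side converges uniformly to $u_\Omega$. Hence $\limsup\|u_{\Omega_n}\|_\infty\le\|u_\Omega\|_\infty$. So (4)–(6) pass to the limit, and we may assume that $\Omega$ is admissible.

The functions $v=v_\Omega$ and $u=u_\Omega$ are then real analytic in $\Omega$ and, by Hopf's lemma, have no critical points near $\partial\Omega$. So they have finitely many critical values. Their distribution functions are continuous, and smooth away from these values.

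Both functions are strictly superharmonic. If $S$ is the set where one of them exceeds a regular value $t>0$, then the minimum principle shows that it exceeds $t$ on $\hat S$. Thus $S=\hat S$ is admissible.

We first consider $v$. Put
$$M=\|v\|_\infty,\qquad A_t=\{v>t\},\qquad\mu(t)=|A_t|,\qquad\tau(t)=\int_t^M\mu=T(A_t).$$
For regular $t$, the Cauchy–Schwarz inequality gives
$$P(A_t)^2\le\int_{\partial A_t}|\nabla v|\int_{\partial A_t}|\nabla v|^{-1}=\mu|\mu'|.$$
By Lemma 5,
$$3\tau|\mu'|\ge\mu^2.\tag{12}$$
Since $\tau'=-\mu$, this states that $\tau/\mu^3$ is non-decreasing. Consequently
$$M-t=\int_t^M\frac{|\tau'(r)|}{\mu(r)}\,dr\ge\frac{\tau(t)^{1/3}}{\mu(t)}\int_t^M\frac{|\tau'(r)|}{\tau(r)^{1/3}}\,dr=\frac{3\tau(t)}{2\mu(t)}.$$
Together with (12) this gives $2(M-t)|\mu'|\ge\mu$. So $\mu^2/(M-t)$ is non-increasing, which proves (5).

To prove (4) we scale so that $|\Omega|=1$. Then $\mu(v)$ is uniformly distributed on $(0,1)$. Define
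$$g=\cos(k\mu(v)),\qquad G(t)=\int_{A_t}g=\frac{\sin(k\mu(t))}k,\qquad f=\int_0^v\frac{G(t)}{\mu(t)}\,dt.$$
Then $\int_\Omega g^2=\frac12$ and $f\in H_0^1(\Omega)$. By the coarea formula and Fubini's theorem,
$$\int_\Omega|\nabla f|^2=\int_\Omega fg=\int_0^M\frac{G^2}\mu\,dt=:E.$$
Hence $E^2\le\frac12\int_\Omega f^2\le E/(2\lambda(\Omega))$, so that $\lambda(\Omega)E\le\frac12$.

Let $\sigma=(\tau/T(\Omega))^{1/3}$. The monotonicity of $\tau/\mu^3$ gives $\mu\le\sigma\le1$, and $\mu\,dt=-3T(\Omega)\sigma^2d\sigma$. Since $(\sin r)/r$ decreases on $(0,k]$,
$$E=\int_0^M\Big(\frac{\sin k\mu}{k\mu}\Big)^2\mu\,dt\ge\frac{3T(\Omega)}{k^2}\int_0^1\sin^2(k\sigma)\,d\sigma=\frac{3T(\Omega)}{2k^2}.$$
Therefore $T(\Omega)\lambda(\Omega)\le k^2/3$, which is (4).

To prove (6) we normalise so that $\lambda(\Omega)=1$ and $\|u\|_\infty=1$. We now put $A_t=\{u>t\}$, $\mu(t)=|A_t|$ and $\Phi(t)=\int_{A_t}u$. For $0<t<1$ we define $\theta(t)\in(0,\pi/2)$ by
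$$\frac{\tan\theta}\theta=\frac\Phi{t\mu}.\tag{13}$$
Let $t$ be regular. Since $\lambda(A_t)\ge1$, the functional $\int_{A_t}(2f+f^2-|\nabla f|^2)$ is concave on $H_0^1(A_t)$. It is maximised by $(u-t)/t$, with value $\Phi/t-\mu$. Taking $f=\cos((\theta-d)_+)/\cos\theta-1$, and using (8), we obtain
$$\frac\Phi t\ge\frac1{\cos^2\theta}\int_{A_t}\big(1-2\sin^2((\theta-d)_+)\big)\ge\frac{\mu-P(A_t)(\theta-\sin\theta\cos\theta)}{\cos^2\theta}.$$
By (13) this reduces to $P(A_t)\ge\mu/\theta$. As $\int_{\partial A_t}|\nabla u|=\Phi$, we also have $P(A_t)^2\le\Phi|\mu'|$. Hence
$$\frac{|\mu'|}\mu\ge\frac{\cot\theta}{t\theta}.\tag{14}$$
We take the logarithmic derivative of (13), and use $\Phi'=t\mu'$ and (14):
$$\Big(\frac1{\sin\theta\cos\theta}-\frac1\theta\Big)\theta'=\frac{|\mu'|}\mu(1-\theta\cot\theta)-\frac1t\ge-\frac{\cot\theta}t\Big(\frac1{\sin\theta\cos\theta}-\frac1\theta\Big).$$
So $t/\cos\theta$ is non-decreasing. It tends to $1$ as $t\uparrow1$, and therefore $\theta\le\theta_0:=\arccos t$. Now (14) gives
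$$\frac{|\mu'|}\mu\ge\frac{\cot\theta_0}{t\theta_0}=\frac{|\theta_0'|}{\theta_0}.$$
Thus $\mu/\theta_0$ is non-increasing, which proves (6). $\square$

## 3 Proof of Theorem 2

Opening a window in a wall affects $T$ and $\lambda$ in the same way as moving the wall outwards, but it adds no area. We use this on a long closed strip.

Let $\gamma$ be the closed convex curve formed by two segments of length $4$ and two semicircles of radius $R>4$. Its length is $L=8+2\pi R$. Near $\gamma$ we use the arc length $x\in(-L/2,L/2]$, measured from the midpoint of one segment, and the signed distance $y$ to $\gamma$.

Let $\delta=\frac54\alpha$, with $\alpha$ as in (11). Put $b(x)=2-\delta$ for $|x|\le\frac12$, and $b(x)=2$ otherwise. The domain
$$\Omega=\{|y|<b(x)\}\setminus\{y=0,\ |x|\ge\epsilon\}$$
has two holes, one of which is a slit. Its measure is $4L-2\delta$. Below we first choose $\epsilon$ small, independently of $R$, and then choose $R$ large.

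Let $W$ be the product of $w_0$ and a fixed smooth cut-off function which equals $1$ for $|z|\le\frac18$ and vanishes for $|z|\ge\frac14$. By (10) we have $|W|\le C\epsilon^2/|z|$ and $|\Delta W|\le C\epsilon^2$ for $y>0$. With (11) and Green's formula this gives
$$\|W\|_{3/2}+\|\Delta W\|_{3/2}=O(\epsilon^2),\qquad\int_{y>0}|\nabla W|^2=\alpha+O(\epsilon^4).\tag{15}$$

**Lemma 6.** *If $\epsilon$ is sufficiently small, then $\lambda(\Omega)\ge k^2-\frac14(R-2)^{-2}$.*

*Proof.* We insert Neumann conditions on the window, on the cross-sections $x=\pm\frac12$, and on the cross-sections at the ends of the two segments. On the resulting rectangles of width $2$ the Rayleigh quotient is at least $k^2$. On the half-annuli it is at least $k^2-\frac14(R-2)^{-2}$, by the substitution $\varphi\mapsto r^{1/2}\varphi$ in the radial variable.

There remain two copies of $Q=(-\frac12,\frac12)\times(0,2-\delta)$, with Neumann conditions on the vertical sides and the window, and Dirichlet conditions elsewhere. Let $\nu$ be the first eigenvalue of $Q$, with positive normalised eigenfunction $\varphi$. Put $\kappa=\pi/(2-\delta)$, so that $\nu\le\kappa^2$.

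As $\epsilon\downarrow0$, every weak $H^1$ limit of $\varphi$ vanishes on $y=0$ and $y=2$, has $L^2$ norm $1$, and has energy at most $k^2$. Hence $\varphi\to\sin ky$ in $L^3$.

By (11), the function $U=\sin\kappa y+\kappa W$ satisfies all the boundary conditions. By (15), Hölder's inequality and Green's formula,
$$\begin{aligned}(\kappa^2-\nu)\int_Q\varphi U&=\kappa\int_Q\varphi\,(\Delta+\kappa^2)W\\&=\kappa\int_Q\sin(\kappa y)(\Delta+\kappa^2)W+o(\epsilon^2)=\kappa^2\alpha+o(\epsilon^2).\end{aligned}$$
Since $\int_Q\varphi U\to1$, we conclude that $\nu=k^2(1+\delta-\alpha)+o(\epsilon^2)>k^2$. $\square$

*Proof of Theorem 2.* Let $\beta(x)$ equal $2-\delta$ for $|x|\le\frac12$, equal $2$ for $|x|\ge\frac12+\epsilon$, and be linear in between. Put
$$f_0=\tfrac12|y|(\beta(x)-|y|)_+.$$
On the curved parts the Jacobian is $1\pm y/R$, and its odd part does not contribute. Hence
$$\int_\Omega\big(2f_0-|\nabla f_0|^2\big)=\int\frac{\beta^3}6\,dx+O\Big(\int\beta'^2dx\Big)=\frac43L-2\delta+O(\epsilon^3).$$
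By (11) and (15), adding $W(x,|y|)$ to $f_0$ increases this quantity by
$$2\Big((2-\delta)\alpha-\int_{y>0}|\nabla W|^2\Big)=2\alpha+O(\epsilon^4).$$
So by (1), for all small $\epsilon$ and all $R>4$,
$$3T(\Omega)-|\Omega|\ge6\alpha-4\delta+O(\epsilon^3)\ge\frac\alpha2.$$
We fix such an $\epsilon$ for which Lemma 6 also holds. Then
$$\frac{T(\Omega)\lambda(\Omega)}{|\Omega|}\ge\frac13\Big(1+\frac\alpha{8L}\Big)\Big(k^2-\frac1{4(R-2)^2}\Big).$$
This exceeds $k^2/3$ for all sufficiently large $R$. $\square$

## 4 Proof of Theorem 3

For part (i) we combine the identity (9) with Cheeger's argument [7], applied on all level sets of $v_\Omega$ at once.

*Proof of Theorem 3(i).* By exhaustion and scaling we may assume that $\Omega$ is admissible, and that $\|v_\Omega\|_\infty=\frac12$. Put $s=2v_\Omega$, so that $0<s\le1$ and $-\Delta s=2$.

Let $0<r<1$, and let $S$ be a smooth open set with compact closure in $\{s>r\}$. By the maximum principle, $v_{\hat S}\le(s-r)/2\le(1-r)/2$. Lemma 5, together with (7) for each component of $\hat S$, gives
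$$\frac{|S|^2}{P(S)^2}\le\frac{|\hat S|^2}{P(\hat S)^2}\le\frac{3T(\hat S)}{|\hat S|}\le1-r.$$
By the coarea formula, $\int f\le(1-r)^{1/2}\int|\nabla f|$ for all non-negative $f\in W_0^{1,1}(\{s>r\})$. Let $\psi\in C_c^\infty(\Omega)$. Approximating $\psi^21_{\{s>r\}}$, we obtain for regular values $r$ that
$$\int_{\{s>r\}}\psi^2\le(1-r)^{1/2}\Big(\int_{\{s=r\}}\psi^2+2\int_{\{s>r\}}|\psi||\nabla\psi|\Big).\tag{16}$$
Define
$$F(r)=\frac{10r}{10+r},\qquad c=\frac35,\qquad H(s)=c\int_0^s(F^2)'(r)(1-r)^{1/2}dr.$$
We multiply (16) by $c(F^2)'(r)$ and integrate over $r$. With $F$ and $H$ evaluated at $s$, this gives
$$\begin{aligned}c\int_\Omega F^2\psi^2&\le\int_\Omega\Big(2cFF'(1-s)^{1/2}|\nabla s|\psi^2+2H|\psi||\nabla\psi|\Big)\\&\le\int_\Omega\Big(F|F''||\nabla s|^2\psi^2+F^2|\nabla\psi|^2\Big)+\int_\Omega\Big(\frac{c^2(1-s)FF'^2}{|F''|}+\frac{H^2}{F^2}\Big)\psi^2.\end{aligned}$$
Let $\varphi=F(s)\psi$. Since $F''<0$, (9) shows that the first integral in the last line equals $\int_\Omega(|\nabla\varphi|^2-2FF'\psi^2)$. As $\varphi\in C_c^\infty(\Omega)$ is arbitrary,
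$$\lambda(\Omega)\ge\inf_{0<s\le1}\Big(\frac{2F'}F+c-\frac{c^2(1-s)F'^2}{F|F''|}-\frac{H^2}{F^4}\Big).\tag{17}$$

For our choice of $F$,
$$\frac{2F'}F=\frac2s-\frac2{10+s}\ge\frac2s-\frac15+\frac s{55},\qquad\frac{F'^2}{F|F''|}=\frac5s.$$
For $0\le p\le1$ we have $F(ps)\le p\big(1+\frac{1-p}{10}\big)F(s)$, so that $\int_0^sF^2\le0.351\,sF(s)^2$. By the Cauchy–Schwarz inequality and an integration by parts,
$$\frac{H^2}{F^4}\le\frac{c^2}{F^2}\int_0^s(F^2)'(r)(1-r)\,dr=c^2\Big(1-s+\frac1{F^2}\int_0^sF^2\Big)\le\frac9{25}(1-0.649s).$$
Hence the expression in (17) is at least
$$\frac{46}{25}+\frac1{5s}+\frac s4\ge\frac{46}{25}+\frac1{\sqrt5}>\frac{16}7.\qquad\square$$

For part (ii) we join two strips of width $2$ through a window of width $2\epsilon$. We then deform the outer boundaries so that the torsion function does not exceed $\frac12$, its maximum for one strip. The effects of these two changes on the Rayleigh quotient cancel at order $\epsilon^2$, and the sign is decided at order $\epsilon^4\log(1/\epsilon)$.

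We write $\ell=\log(1/\epsilon)$ and $\omega(x)=(1+x^2)^{-1}$. Constants $C$, and those implied by $O$, do not depend on $\epsilon$ or $z$. Fix a smooth $\chi:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define
$$h(z)=\frac12\int_0^\infty\chi(\xi-2\ell)\,e^{-\xi}\,\frac{\sinh\xi y}{\sinh\xi}\cos(\xi x)\,d\xi,\qquad g(z)=\log\Big|\frac{z+4i}{z-4i}\Big|.$$
Both functions are harmonic for $|y|<4$, even in $x$ and odd in $y$. We have $|g|+|\nabla g|\le C\omega$ for $|y|\le3$, and $g\ge C^{-1}\omega$ for $\frac12\le y\le\frac32$.

**Lemma 7.** *We have $|h|+|\nabla h|\le C\omega$ for $|y|\le\frac74$, and $|h|+|\nabla h|\le C\epsilon^{-1}\omega$ for $|y|\le\frac94$. Furthermore,*
$$h(x+i)=\tfrac12\omega+O(\epsilon^2\omega),\qquad\int_{\mathbb R}h(x+2i)^2dx=\frac\pi2\ell+O(1).\tag{18}$$

*Proof.* For smooth, rapidly decreasing $a$, two integrations by parts give
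$$\Big|\int_0^\infty a(\xi)\cos(\xi x)\,d\xi\Big|\le C\omega(x)\int_0^\infty(|a|+|a''|).\tag{19}$$
For $|y|\le3$, the amplitude in the definition of $h$ satisfies $|a|+|a''|\le Ce^{(|y|-2)\xi}$, and it vanishes for $\xi\ge2\ell+1$. Hence $|h|\le C\omega$ for $|y|\le\frac{15}8$, and $|h|\le C\epsilon^{-1}\omega$ for $|y|\le\frac52$. The gradient bounds follow from interior estimates for harmonic functions.

Since $\int_0^\infty e^{-\xi}\cos(\xi x)\,d\xi=\omega$, the first formula in (18) follows from (19) with $a=(1-\chi(\xi-2\ell))e^{-\xi}$. By Plancherel's theorem, the integral in (18) equals
$$\frac\pi4\int_0^\infty\chi(\xi-2\ell)^2(1+e^{-2\xi})^2d\xi=\frac\pi2\ell+O(1).\qquad\square$$

Let $B>0$ be a constant, to be chosen below. For $|y|\le\frac{17}8$ we put
$$V=\operatorname{Im}\zeta-\frac{y^2}2-\epsilon^2h(\zeta)-B\epsilon^4g(\zeta).$$
Then $V$ is even in $y$, satisfies $-\Delta V=1$ off $\Sigma_\epsilon$, and tends to $0$ on $\Sigma_\epsilon$. For $y\ge0$ we write
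$$V=V_0+w,\qquad V_0=y-\frac{y^2}2,\qquad w=w_0-\epsilon^2h(\zeta)-B\epsilon^4g(\zeta).$$
Suppose that $B\epsilon^2\le1$. Then (10) and Lemma 7 give, with constants independent of $B$,
$$|w|\le C\epsilon\omega\quad(0\le y\le\tfrac{17}8),\qquad|\partial_yw|\le C\epsilon\omega\quad(\tfrac32\le y\le\tfrac{17}8),\tag{20}$$
$$|\partial_yw|\le C\epsilon^2\omega\quad(\tfrac12\le y\le\tfrac32),\qquad w(x,1)=-B\epsilon^4g(\zeta(x+i))+O(\epsilon^4\omega).\tag{21}$$

**Lemma 8.** *There exists $B$ such that for all small $\epsilon$ we have $V\le\frac12$, and*
$$\{V>0\}=\{|y|<b(x)\}\setminus\Sigma_\epsilon,$$
*where $b$ is smooth and $b=2+O(\epsilon)$.*

*Proof.* Since $V_0=\frac12-\frac12(y-1)^2$, (21) gives for $\frac12\le y\le\frac32$ that
$$V\le\tfrac12+w(x,1)+C\epsilon^4\omega^2\le\tfrac12+(C-C^{-1}B)\epsilon^4\omega.$$
We fix $B$ such that the last term is negative. For all other $y\ge0$ we have $V\le\frac38+C\epsilon$. So $V\le\frac12$.

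For $0\le y\le\frac32$ we have $|h(\zeta)|+|g(\zeta)|\le C\operatorname{Im}\zeta$ and $\operatorname{Im}\zeta\ge y$. Hence, off $\Sigma_\epsilon$,
$$V\ge(1-C\epsilon^2)\operatorname{Im}\zeta-\frac{y^2}2>0.$$
On $[\frac32,\frac{17}8]$, (20) shows that $\partial_yV<0$, and that $V(x,\cdot)$ has exactly one zero $b(x)=2+O(\epsilon)$. $\square$

*Proof of Theorem 3(ii).* For $L>1$ let
$$\Omega_L=\{|x|<L,\ |y|<b(x)\}\setminus\Sigma_\epsilon.$$
Both slits reach the outer boundary, so $\Omega_L$ is simply connected. By Lemma 8 and the maximum principle, $v_{\Omega_L}\le V\le\frac12$. It therefore suffices to show that $\lambda(\Omega_L)<k^2$ for suitable $\epsilon$ and $L$.

Define
$$\psi(y)=\frac{\sin ky}{kV_0(y)}=\frac4\pi\prod_{n=1}^\infty\Big(1-\frac{(y-1)^2}{(2n+1)^2}\Big),\qquad\Gamma=k^2\psi^2-\psi'^2.$$
The function $\psi$ is entire, symmetric about $y=1$, and log-concave on $[0,2]$. Moreover $\psi(0)=1$ and $\psi'(0)=\frac12$. Hence $\psi\ge1$ and $|\psi'|\le\psi/2$ on $[0,2]$, so that
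$$\Gamma\ge\frac{\pi^2-1}4\quad\text{on }[0,2].\tag{22}$$
We use the test function $\varphi=V\psi(|y|)(1-|x|/L)\in H_0^1(\Omega_L)$. By (9),
$$\int_{\Omega_L}\big(|\nabla\varphi|^2-k^2\varphi^2\big)=2\int_{-L}^L\Big(1-\frac{|x|}L\Big)^2J(x)\,dx+O(L^{-1}),\tag{23}$$
where
$$J(x)=\int_0^{b(x)}\big(\psi^2V-\Gamma V^2\big)\,dy.$$
Since $V_0\psi=k^{-1}\sin ky$, the one-dimensional form of (9) gives $\int_0^2(\psi^2V_0-\Gamma V_0^2)\,dy=0$. So $J=J_1-J_2+J_3$, where
$$J_1=\int_0^2(\psi^2-2\Gamma V_0)\,w\,dy,\qquad J_2=\int_0^2\Gamma w^2dy,\qquad J_3=\int_2^{b(x)}(\psi^2-\Gamma V)V\,dy,$$
and the last integral is oriented. We estimate the three terms in turn. Each of them is $O(\omega)$, and hence integrable over $\mathbb R$.

The function $w$ is harmonic for $0<y<\frac{17}8$ and satisfies (20). So $m(y)=\int_{\mathbb R}w(x,y)\,dx$ is affine. The weight $\psi^2-2\Gamma V_0$ is symmetric about $y=1$. By (21),
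$$\int_{\mathbb R}J_1=m(1)\int_0^2(\psi^2-2\Gamma V_0)\,dy=O(\epsilon^4).\tag{24}$$

On the half-annulus $\{2\epsilon<|z|<1,\ y>0\}$, (10) and Lemma 7 give
$$w=\frac{\epsilon^2y}{2|z|^2}+O\big(\epsilon^2+\epsilon^4|z|^{-3}\big).$$
The remainder has $L^2$ norm $O(\epsilon^2)$ there. The square of the leading term has integral $\frac\pi8\epsilon^4\log\frac1{2\epsilon}$. By (22),
$$\int_{\mathbb R}J_2\ge\Big(\frac{\pi(\pi^2-1)}{32}+o(1)\Big)\epsilon^4\ell.\tag{25}$$

For $y$ between $2$ and $b(x)$ we have, by (20), that $V=(1+O(\epsilon))(b(x)-y)$ and $\psi^2-\Gamma V=1+O(\epsilon)$. Since $V(x,2)=w(x,2)$, it follows, for either sign of $b(x)-2$, that
$$J_3=\big(\tfrac12+O(\epsilon)\big)w(x,2)^2.$$
By (10) and Lemma 7, $w(x,2)=-\epsilon^2h(x+2i)+O(\epsilon^2\omega)$. So by (18),
$$\int_{\mathbb R}J_3=\Big(\frac\pi4+o(1)\Big)\epsilon^4\ell.\tag{26}$$

Combining (24), (25) and (26), we obtain as $\epsilon\downarrow0$ that
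$$\int_{\mathbb R}J\le\frac\pi{32}\big(9-\pi^2+o(1)\big)\epsilon^4\ell.$$
Since $\pi>3$, we can fix $\epsilon$ such that this integral is negative. By dominated convergence, the right-hand side of (23) is then negative for all large $L$. Hence $\lambda(\Omega_L)<\pi^2/4$, and $\|v_{\Omega_L}\|_\infty\lambda(\Omega_L)<\pi^2/8$. $\square$

## References

[1] R. Bañuelos, T. Carroll, Brownian motion and the fundamental frequency of a drum, *Duke Math. J.* 75 (1994), 575–602.

[2] R. Bañuelos, P. Mariano, On a conjecture of a Pólya functional for triangles and rectangles, arXiv:2406.01778.

[3] M. van den Berg, Spectral bounds for the torsion function, *Integral Equations Operator Theory* 88 (2017), 387–400.

[4] M. van den Berg, D. Bucur, On the torsion function for simply connected, open sets in $\mathbb R^2$, arXiv:2402.14448.

[5] M. van den Berg, T. Carroll, Hardy inequality and $L^p$ estimates for the torsion function, *Bull. Lond. Math. Soc.* 41 (2009), 980–986.

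[6] M. van den Berg, V. Ferone, C. Nitsch, C. Trombetti, On Pólya's inequality for torsional rigidity and first Dirichlet eigenvalue, *Integral Equations Operator Theory* 86 (2016), 579–600.

[7] J. Cheeger, A lower bound for the smallest eigenvalue of the Laplacian, in *Problems in Analysis*, Princeton University Press, 1970, 195–199.

[8] Z. Deng, A proof of a conjecture on a Pólya functional, arXiv:2609.13221.

[9] P. Exner, P. Šeba, M. Tater, D. Vaněk, Bound states and scattering in quantum waveguides coupled laterally through a boundary window, *J. Math. Phys.* 37 (1996), 4867–4887.

[10] P. Hartman, Geodesic parallel coordinates in the large, *Amer. J. Math.* 86 (1964), 705–727.

[11] A. Henrot, I. Lucardesi, G. Philippin, On two functionals involving the maximum of the torsion function, *ESAIM Control Optim. Calc. Var.* 24 (2018), 1585–1604.

[12] M.-T. Kohler-Jobin, Une méthode de comparaison isopérimétrique de fonctionnelles de domaines de la physique mathématique I, *Z. Angew. Math. Phys.* 29 (1978), 757–766.

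[13] L. E. Payne, Bounds for solutions of a class of quasilinear elliptic boundary value problems in terms of the torsion function, *Proc. Roy. Soc. Edinburgh Sect. A* 88 (1981), 251–265.

[14] L. E. Payne, I. Stakgold, On the mean value of the fundamental mode in the fixed membrane problem, *Applicable Anal.* 3 (1973), 295–306.

[15] G. Pólya, Two more inequalities between physical and geometrical quantities, *J. Indian Math. Soc.* 24 (1960), 413–419.

[16] G. Pólya, G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton University Press, 1951.

[17] R. Sperb, *Maximum Principles and Their Applications*, Academic Press, 1981.

[18] B. Sz.-Nagy, Über Parallelmengen nichtkonvexer ebener Bereiche, *Acta Sci. Math. (Szeged)* 20 (1959), 36–47.
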